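\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\heading}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\heading{\large A commutator identity for matrix commuting\\ differential operators of rank 2}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{Abstract}
We give a short proof of Oganesyan's theorems on commuting $2\times2$ matrix differential operators $L$, $M$ of orders $2$ and $4n$ with polynomial or elliptic coefficients. Both theorems follow from one commutator identity and the Cayley--Hamilton theorem. The proof gives a formula for $M$ for every $n$.

\heading{Introduction}
Let
\[
L=\sum_{i=0}^{l}U_i(x)\partial_x^i,\qquad M=\sum_{i=0}^{m}V_i(x)\partial_x^i
\]
be commuting differential operators with scalar or matrix coefficients. Under the usual assumptions on the leading coefficients, the pairs $(z,w)$ for which the system
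\[
L\psi=z\psi,\qquad M\psi=w\psi
\]
has a nonzero solution form an algebraic curve, the \emph{spectral curve} (see \cite{BC}, \cite{Grin}). The number of independent solutions at a generic point of this curve is the \emph{rank}.

Scalar commuting operators were classified by Krichever \cite{Kr}. In rank greater than one the classification does not give the coefficients explicitly, and examples have to be found separately. Dixmier \cite{Dix} found examples of genus one. Krichever and Novikov \cite{KN} described the operators of rank 2 with elliptic spectral curve. Mironov \cite{Mir} constructed operators of rank 2 and any genus, and Mokhov \cite{Mok} constructed operators of any rank and genus.

The classification in the matrix case is due to Grinevich \cite{Grin}. Here the curve may be reducible, and the list of ranks on its components is the \emph{vector rank}. Oganesyan \cite{Og} found two families of matrix operators of order 2 which commute with operators of order $4n$. These are the main results of \cite{Og}, and we state them below under their original numbers, as Theorem 2 and Theorem 3. In both cases the second operator has the form
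\begin{equation}\label{form}
M=\begin{pmatrix}\mu_1&0\\0&\mu_2\end{pmatrix}L^{g}+\sum_{k=1}^{g}\bigl(A_k(x)\partial_x+B_k(x)\bigr)L^{g-k},\qquad g=2n,
\end{equation}
with arbitrary constants $\mu_1,\mu_2$. The proof in \cite{Og}, the only one known to us, writes $[L,M]=0$ as eight coupled recurrences for the entries of $A_k$ and $B_k$ (this is Theorem 1 there). It then finds a parity pattern in their solutions and chooses the constants of integration by a further induction. In the elliptic case it works with principal parts of Laurent series.

In this paper we prove both theorems without these steps. Lemma 1 shows that, modulo commutators with $L$, right multiplication by $L^2$ acts on antisymmetric matrix functions as a scalar operator $\R$. If the off-diagonal entry of $L$ lies in a finite-dimensional space invariant under $\R$, then the characteristic polynomial of $\R$ gives $M$. For each family it remains to compute one leading coefficient. No result of \cite{Og} is used.

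The general scheme is the classical one for the stationary KdV equations \cite{Lax}, \cite{Nov}; see \cite{GR} for its AKNS version and \cite{GKS} for the derivation of recursion operators from Lax operators. The map $\R$ is implicit in \cite{Og}: formulas (21) and (23) there compute it on monomials, and the leading coefficient which vanishes there is the one we use. Invariant spaces of polynomials of this kind are familiar from quasi-exactly solvable problems \cite{Tur}, and a reduction to one scalar equation is also the basis of Mironov's method \cite{Mir}. Our contribution is identity \eqref{key}, its short derivation, and the resulting formula for $M$.

\heading{Construction of the commuting operators}
All functions are smooth and complex-valued on an interval. We write $\{X,Y\}=XY+YX$. Consider the operator
\[
L=\begin{pmatrix}H&q\\ q&-H\end{pmatrix},\qquad H=\partial_x^2+r(x)\partial_x+q_1(x),\qquad q=q(x).
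\]
Completing the square, we get
\[
H=D^2+u,\qquad D=\partial_x+\frac r2,\qquad u=q_1-\frac{r'}2-\frac{r^2}4,
\]
and $[D,f]=f'$ for every function $f$. Put
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
J=\sigma\tau=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
These matrices anticommute in pairs, $\sigma^2=\tau^2=1$, and $L=\sigma H+\tau q$.

For a function $f$ choose a primitive $v=v_f$ of $qf'$. Define a function $\R f$ and an operator $N(f)$ by
\begin{gather}
\R f=qv-\tfrac14f''''-uf''-\tfrac12u'f',\label{R}\\
N(f)=\sigma v+\tau\bigl(\tfrac12f''-f'D\bigr)-JfL.\label{N}
\end{gather}

\medskip\noindent
\textbf{Lemma 1.} \emph{We have}
\begin{equation}\label{key}
[L,N(f)]=2J\bigl(fL^2-\R f\bigr).
\end{equation}

\noindent\textbf{Proof.} Let $K=[H,f]=2f'D+f''$, so that
\[
N(f)=\sigma v+\tau f''-\bigl(\tfrac12\tau K+JfL\bigr).
\]
Since $J$ anticommutes with $\sigma$ and $\tau$, we have $\{L,Jf\}=\tau K$. Therefore
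\[
[L,\tfrac12\tau K+JfL]=\bigl(\tfrac12\{L,\tau K\}-\tau KL\bigr)+(\tau K-2JfL)L=\tfrac12\{L,\tau K\}-2JfL^2 .
\]
Multiplying out the constant matrices, we also find
\[
[L,\sigma v]=[H,v]-2Jqv,\qquad [L,\tau f'']=J\{H,f''\},\qquad \{L,\tau K\}=\{q,K\}+J[H,K].
\]
Hence
\[
[L,N(f)]=2JfL^2+\bigl([H,v]-\tfrac12\{q,K\}\bigr)+J\bigl(\{H,f''\}-\tfrac12[H,K]-2qv\bigr).
\]
The first bracket is zero, because $\frac12\{q,K\}=2qf'D+(qf')'=2v'D+v''=[H,v]$. The second equals $-2\R f$, because
\begin{align*}
\{H,f''\}&=2f''D^2+2f'''D+f''''+2uf'',\\
\tfrac12[H,K]&=2f''D^2+2f'''D+\tfrac12f''''-u'f'.
\end{align*}
\textbf{The Lemma is proved.}

\medskip
Let $\V$ be a space of functions of dimension $n\geqslant1$. We call $\V$ \emph{invariant} if the primitives $v_f$ can be chosen linearly in $f\in\V$ so that $\R\V\subset\V$. It is enough to check this on a basis. Suppose that $\V$ is invariant and $q\in\V$, and put
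\begin{equation}\label{Mk}
M_0=\sigma,\qquad M_{k+1}=M_kL^2+N(\R^kq).
\end{equation}

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $\V$ be an invariant space of dimension $n$ containing $q$, and let $\chi(t)=t^n+c_{n-1}t^{n-1}+\dots+c_0$ be the characteristic polynomial of $\R$ on $\V$. Then for all $\mu_1,\mu_2$ the operator $L$ commutes with}
\begin{equation}\label{M}
M=\frac{\mu_1+\mu_2}{2}L^{2n}+\frac{\mu_1-\mu_2}{2}\bigl(M_n+c_{n-1}M_{n-1}+\dots+c_0M_0\bigr).
\end{equation}
\emph{This operator has the form \eqref{form}, with $A_1=0$ and $B_1=-\frac{\mu_1-\mu_2}{2}Jq$. Its order is $4n$ unless $\mu_1=\mu_2=0$. If $\mu_1\neq\mu_2$, it is not a polynomial in $L$.}

\medskip\noindent
\textbf{Proof.} We have $[L,M_0]=-2Jq$, so \eqref{key} and \eqref{Mk} give, by induction,
\[
[L,M_k]=-2J\,\R^kq .
\]
Hence $[L,M]=-(\mu_1-\mu_2)J\,\chi(\R)q$, which is zero by the Cayley--Hamilton theorem.

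The form of $M$ is read off from \eqref{N} and \eqref{Mk}. In particular, $M$ equals $\operatorname{diag}(\mu_1,\mu_2)\partial_x^{4n}$ plus terms of lower order, while a polynomial in $L$ of order $4n$ has a scalar leading coefficient. \textbf{Theorem 1 is proved.}

\medskip
We now state the two theorems of \cite{Og}. In both, $\mu_1$ and $\mu_2$ are arbitrary constants, not both zero.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $n\in\mathbb N$, let $\alpha_0,\alpha_2,\beta$ be any constants, and let $\gamma^2=-n^2\alpha_2^2$. Then}
\[
L=\sigma\bigl(\partial_x^2+(\alpha_2x^2+\alpha_0)\partial_x+\beta x^2+\alpha_2x\bigr)+\tau\,\gamma x
\]
\emph{commutes with an operator $M$ of the form \eqref{form} and of order $4n$, with polynomial coefficients. If $\mu_1\ne\mu_2$, then $M$ is not a polynomial in $L$.}

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $n\in\mathbb N$ and $\alpha^2=64n^4-4n^2$, and let $\wp$ be the Weierstrass function with $(\wp')^2=4\wp^3+g_2\wp$. Then}
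\[
L=\sigma\,\partial_x^2+\tau\,\alpha\wp(x)
\]
\emph{commutes with an operator $M$ of the form \eqref{form} and of order $4n$. If $\mu_1\ne\mu_2$, then $M$ is not a polynomial in $L$.}

\medskip\noindent
\textbf{Remark.} The construction also gives the spectral curve and the rank for every $n$. This is not needed for the theorems. In Theorem 1 take $\mu_1=1$, $\mu_2=-1$; other values $\mu_1\neq\mu_2$ only change the coordinate $w$. Put $c_n=1$ and
\begin{gather*}
F(x,t)=\sum_{0\leqslant j<k\leqslant n}c_k\,t^{k-1-j}\,\R^jq,\qquad G(x,t)=\chi(t)+v_F,\\
P=G^2-tF^2-u(F')^2+\tfrac14(F'')^2-\tfrac12F'F''' ,
\end{gather*}
where primes denote derivatives in $x$. Then $P=P(t)$ does not depend on $x$ and is monic of degree $2n$, and the spectral curve is
\[
w^2=P(z^2).
\]
The pair $L,M$ has rank 2 if this curve is irreducible, and vector rank $(2,2)$ otherwise. We prove this at the end of the paper. We do not study the singularities of the curve.

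\medskip\noindent
\textbf{Example 1.} In Theorem 2 let $n=1$, $\mu_1=1$, $\mu_2=-1$. With $v_x=\frac12\gamma x^2$ we get $\chi(t)=t+\beta-\frac12\alpha_0\alpha_2$ and
\begin{gather*}
M=\sigma\bigl(H^2+\tfrac12\gamma^2x^2+\beta-\tfrac12\alpha_0\alpha_2\bigr)+\gamma\tau(xH+D),\\
w^2=(z^2+\beta)(z^2+\beta-\alpha_0\alpha_2).
\end{gather*}
This agrees with Example 1 of \cite{Og}.

\medskip\noindent
\textbf{Example 2.} In Theorem 3 let $n=1$, $\mu_1=1$, $\mu_2=-1$. With $v_\wp=\frac12\alpha\wp^2$ we get $\chi(t)=t+\frac92g_2$ and
\begin{gather*}
M=\sigma\bigl(\partial_x^4+30\wp^2+\tfrac92g_2\bigr)+\alpha\tau\bigl(\wp\,\partial_x^2+\wp'\partial_x+\tfrac32\wp''\bigr),\\
w^2=z^4+9g_2z^2+24g_2^2 .
\end{gather*}

\heading{Proofs of Theorem 2 and Theorem 3}
By Theorem 1, it suffices in each case to exhibit an invariant space of dimension $n$ containing $q$.

\medskip\noindent
\textbf{Proof of Theorem 2}

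\smallskip\noindent
Here $q=\gamma x$, and $u=\beta x^2-\frac14(\alpha_2x^2+\alpha_0)^2$ is even. Let $\V$ be spanned by $x,x^3,\dots,x^{2n-1}$. For $f=x^k$ with $k$ odd, take $v=\frac{k}{k+1}\gamma x^{k+1}$. By \eqref{R}, $\R x^k$ is an odd polynomial of degree at most $k+2$, and its coefficient at $x^{k+2}$ is
\[
\frac{k}{k+1}\gamma^2+\frac{k(k-1)}{4}\alpha_2^2+\frac k2\alpha_2^2
=\frac{k}{k+1}\Bigl(\gamma^2+\frac{(k+1)^2}{4}\alpha_2^2\Bigr).
\]
This vanishes for $k=2n-1$, so $\V$ is invariant. The coefficients of $M$ are polynomials by \eqref{N}, \eqref{Mk} and \eqref{M}. \textbf{Theorem 2 is proved.}

\medskip\noindent
\textbf{Proof of Theorem 3}

\smallskip\noindent
Here $q=\alpha\wp$ and $u=0$. Let $\V$ be spanned by $\wp,\wp^3,\dots,\wp^{2n-1}$. For $f=\wp^k$ with $k$ odd, take $v=\frac{k}{k+1}\alpha\wp^{k+1}$. The equation for $\wp$ gives $\wp''=6\wp^2+\frac12g_2$, and hence
\[
(\wp^j)''=2j(2j+1)\wp^{j+1}+\tfrac12j(2j-1)g_2\wp^{j-1},\qquad j\geqslant0.
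\]
Applying this twice, we see that $\R\wp^k$ is an odd polynomial in $\wp$ of degree at most $k+2$, and its coefficient at $\wp^{k+2}$ is
\[
\frac{k}{k+1}\Bigl(\alpha^2-(k+1)^2(2k+1)(2k+3)\Bigr).
\]
For $k=2n-1$ the bracket is $\alpha^2-4n^2(16n^2-1)=0$, so $\V$ is invariant. \textbf{Theorem 3 is proved.}

\medskip\noindent
\textbf{Proof of the Remark}

\smallskip\noindent
We have $(t-\R)F=(\chi(t)-\chi(\R))q=\chi(t)q$ and $G'=qF'$. Therefore
\[
P'=2F'\bigl(\chi(t)q+\R F-tF\bigr)=0.
\]
Since $F$ has degree at most $n-1$ in $t$, the polynomial $P$ is monic of degree $2n$.

Let $t=z^2$. On the four-dimensional space of solutions of $L\psi=z\psi$ we have $D^2\psi=(z\sigma-u-qJ)\psi$. The operator $M$ preserves this space, and by \eqref{N}, \eqref{Mk}, \eqref{M} it acts there as $aD+b$, where
\[
a=-F'\tau,\qquad b=G\sigma+\tfrac12F''\tau-zFJ.
\]
Now $(aD+b)^2=a^2D^2+(aa'+\{a,b\})D+ab'+b^2$, and
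\begin{gather*}
a^2=(F')^2,\qquad aa'+\{a,b\}=0,\\
ab'=(F')^2(qJ-z\sigma)-\tfrac12F'F''',\qquad b^2=G^2+\tfrac14(F'')^2-tF^2.
\end{gather*}
So $M^2$ acts on the solution space as the scalar $P(z^2)$. Take the values of $\psi$ and $D\psi$ at a point as coordinates on this space. The diagonal blocks of $M$ are then $b$ and $a'+b$, so its trace is zero. Hence, if $P(z^2)\neq0$, each of the two eigenvalues $\pm\sqrt{P(z^2)}$ has a two-dimensional eigenspace. \textbf{The Remark is proved.}

\begin{thebibliography}{99}

\bibitem{BC} J. L. Burchnall, T. W. Chaundy, Commutative ordinary differential operators, Proc. London Math. Soc. (2) 21 (1923), 420--440.

\bibitem{Grin} P. G. Grinevich, Vector rank of commuting matrix differential operators. Proof of S. P. Novikov's criterion, Math. USSR-Izv. 28:3 (1987), 445--465.

\bibitem{Kr} I. M. Krichever, Commutative rings of ordinary linear differential operators, Funct. Anal. Appl. 12:3 (1978), 175--185.

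\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, Bull. Soc. Math. France 96 (1968), 209--242.

\bibitem{KN} I. M. Krichever, S. P. Novikov, Holomorphic bundles over algebraic curves and non-linear equations, Russian Math. Surveys 35:6 (1980), 53--79.

\bibitem{Mir} A. E. Mironov, Self-adjoint commuting ordinary differential operators, Invent. Math. 197:2 (2014), 417--431.

\bibitem{Mok} O. I. Mokhov, Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients, arXiv:1303.4263.

\bibitem{Og} V. Oganesyan, Matrix commuting differential operators of rank 2, arXiv:1610.02367. Journal version: Matrix commuting differential operators of rank 2 and arbitrary genus, Int. Math. Res. Not. 2019, no. 3. Our numbering and comparisons refer to the arXiv text.

\bibitem{Lax} P. D. Lax, Integrals of nonlinear equations of evolution and solitary waves, Comm. Pure Appl. Math. 21 (1968), 467--490.

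\bibitem{Nov} S. P. Novikov, The periodic problem for the Korteweg--de Vries equation, Funct. Anal. Appl. 8:3 (1974), 236--246.

\bibitem{GR} F. Gesztesy, R. Ratnaseelan, An alternative approach to algebro-geometric solutions of the AKNS hierarchy, Rev. Math. Phys. 10 (1998), 345--391; arXiv:solv-int/9707009.

\bibitem{GKS} M. G\"urses, A. Karasu, V. V. Sokolov, On construction of recursion operators from Lax representation, J. Math. Phys. 40 (1999), 6473--6490; arXiv:solv-int/9909003.

\bibitem{Tur} A. V. Turbiner, Quasi-exactly-solvable problems and $sl(2)$ algebra, Comm. Math. Phys. 118 (1988), 467--474.

\end{thebibliography}

\end{document}
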